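\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ud}{^{(d)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title{The Clifford-Severi equalities via Castelnuovo's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a\colon X\to A$ be a generically finite morphism from a smooth complex projective $n$-fold to an abelian variety, inducing an injection on $\Pic^0$, and let $L$ be a line bundle whose continuous rank $h^0_a(X,L)$ is positive. Barja, Pardini and Stoppino proved that $a$ is birational if $\vol(L)=n!\,h^0_a(X,L)$, and that $a$ is surjective of degree $2$ if $n\ge2$, $K_X-L$ is pseudoeffective and $\vol(L)=2\,n!\,h^0_a(X,L)$. We give a short proof of their two theorems. An elementary count of sections reduces both to Castelnuovo's genus bound, applied to linear series on a curve in an \'etale cover of $X$.
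\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The inequality $K_S^2\ge 4\chi(K_S)$, for minimal surfaces of general type with generically finite Albanese map, was stated by Severi in 1932 \cite{Sev} and proved by Pardini in 2005 \cite{Par}. Barja \cite{Bar} and Zhang \cite{Zh} extended it to all dimensions, and Barja placed it in the following setting, which we keep throughout.

Let $X$ be a smooth complex projective variety of dimension $n\ge1$, with a morphism $a\colon X\to A$ to an abelian variety of dimension $q$. We always assume that $\dim a(X)=n$ and that $a$ is \emph{strongly generating}, meaning that $a^*\colon\Pic^0(A)\to\Pic^0(X)$ is injective. The \emph{continuous rank} of a line bundle $L$ is
$$h^0_a(X,L):=\min\{h^0(X,L\otimes a^*\alpha)\mid \alpha\in\Pic^0(A)\}.$$
When it is positive, we put $\lambda(L):=\vol(L)/h^0_a(X,L)$. The \emph{Clifford-Severi inequalities} (\cite{Bar}, \cite{BPS2}) read
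\begin{equation}\label{eq: CS}
\lambda(L)\ge n!,\qquad\text{and}\qquad \lambda(L)\ge 2\,n!\ \text{ if $K_X-L$ is pseudoeffective.}
\end{equation}
An ample line bundle on $A$ attains the first bound. The canonical bundle of a double cover of $A$ with smooth ample branch divisor attains the second.

The surfaces with $K_S^2=4\chi(K_S)$ were determined in \cite{BPS1} and \cite{LZ}. Barja, Pardini and Stoppino \cite{BPS3} then settled the equality cases of \eqref{eq: CS} by the two theorems below. Our purpose is to give a simpler proof of them.

\begin{thm}[{\cite[Theorem 1.1]{BPS3}}]\label{thm: 1}
If a line bundle $L$ on $X$ has $h^0_a(X,L)>0$ and $\lambda(L)=n!$, then $q=n$ and $a$ is birational.
\end{thm}

The second statement involves the \emph{eventual map} of a line bundle $D$ and its degree $m_D$. The definition is recalled in \S\ref{ssec: covers}.

\begin{thm}[{\cite[Theorem 1.2]{BPS3}}]\label{thm: 2}
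Suppose that $n\ge2$, and let $L$ be a line bundle on $X$ such that $h^0_a(X,L)>0$, $K_X-L$ is pseudoeffective and $\lambda(L)=2\,n!$.
\begin{enumerate}
\item We have $q=n$ and $\deg a=2$.
\item Suppose $\chi(K_X)>0$. Then $K_X=a^*N+E$, with $N$ ample on $A$ and $E$ an $a$-exceptional divisor, not necessarily effective. The eventual map of $K_X$ is birationally equivalent to $a$, and $m_{K_X}=2$.
\item Suppose $K_X-L+a^*\beta$ is effective for some $\beta\in\Pic^0(A)$. Then the eventual map of $L$ is birationally equivalent to $a$, and $m_L=2$.
\end{enumerate}
\end{thm}

For the canonical bundle this gives:

\begin{cor}[{\cite[Corollary 1.3]{BPS3}}]\label{cor: K}
Let $X_0$ be a minimal projective variety with terminal singularities, of dimension $n\ge 2$ and of maximal Albanese dimension, such that $K_{X_0}^n=2\,n!\,\chi(\omega_{X_0})>0$. Then the conclusions of Theorem \ref{thm: 2} \textup{(i)} and \textup{(ii)} hold for any desingularization $X$ of $X_0$ and its Albanese map.
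\end{cor}

The proof in \cite{BPS3} rests on the theory developed in \cite{BPS2}. There the continuous rank is extended to a convex function of a real variable, and its derivative is compared with the derivative of the volume, which is a restricted volume (\cite{BFJ}, \cite{LM}). Integration and induction on $n$ give several refinements of \eqref{eq: CS}. The equality cases are extracted from these using continuous resolutions of base loci, the existence of eventual maps, and Kawamata's characterization of abelian varieties. Other inductive approaches to refined inequalities were later found by Hu and Zhang \cite{HZ} and by Barja \cite{Bar2}, and Du and Ling \cite{DL} obtained a sharp refinement for surfaces with birational Albanese map. We know of no other proof of the two theorems in full generality.

Our argument uses none of these results, nor the inequalities \eqref{eq: CS}. Let $C$ be a curve cut out by $n-1$ members of a free linear system $|M|$. The leading terms along $C$ of the sections of a line bundle $D$ form linear series $V_v$ on $C$, indexed by $v\in\N^{n-1}$, and
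$$h^0(D)=\sum_v\dim V_v,\qquad \vol(D+(n-1)M)\ge n!\sum_v\deg V_v.$$
The inequality (Proposition \ref{prop: volume}) is the main point, and it is proved by writing down enough monomials. On the covers of $X$ induced by multiplication on $A$, the term $(n-1)M$ becomes negligible. It then remains to compare the degree of each series with its dimension, and Castelnuovo's bound does this.

Several ingredients are borrowed. The use of these covers is due to Pardini \cite{Par}. Leading terms along a flag come from the theory of Newton--Okounkov bodies (\cite{Ok}, \cite{LM}, \cite{KK}), and Proposition \ref{prop: volume} imitates the familiar way of counting lattice points by attaching a unit cube to each. Related bounds for $h^0$ in terms of the volume appear in \cite{Zh}, \cite{YZ} and \cite{Ch}. For surfaces, the $V_v$ are the restricted systems studied in \cite[\S5]{BPS2} and \cite[\S3]{HZ}, where they are also sorted by the degree of the map they define and bounded by Castelnuovo-type estimates. Finally, the double cover computation in parts (ii) and (iii) of Theorem \ref{thm: 2} follows \cite{BPS3}.

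\section{Preliminary results}

\subsection{Notation and conventions}\label{ssec: notation}
Varieties are complex and irreducible, and projective unless we say otherwise. Line bundles are written additively or multiplicatively, and the pull-back of $\alpha\in\Pic^0(A)$ to a variety mapping to $A$ is again called $\alpha$. We write $\deg a$ for the degree of $a$ onto its image. We let $0\in\N$, and put $|v|=\sum v_i$ for $v\in\N^{n-1}$.

A \emph{series} on a smooth curve $C$ is a nonzero subspace $V\subseteq H^0(C,D)$, and $\deg V$ is the degree of its moving part. Thus $\dim V-1\le\deg V\le\deg D$.

We use the following standard facts.
\begin{itemize}
\item The volume $\vol(D)=\limsup_m n!\,h^0(mD)/m^n$ extends to a continuous function on the real N\'eron--Severi space, homogeneous of degree $n$. Pull-back by a finite surjective morphism multiplies it by the degree (\cite[\S2.2.C]{Laz}, \cite{Ku}).
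\item (Bertini.) Given a morphism from a smooth quasi-projective variety to a projective space, with $n$-dimensional image, the preimage of a general linear subspace of codimension $i<n$ is smooth and irreducible of codimension $i$ (see \cite[Theorem 1.1]{FL} for irreducibility).
\item (Generic vanishing.) Since $\dim a(X)=n$, we have $h^0_a(X,K_X)=\chi(K_X)$ (\cite{GL}, \cite{PP}). This is needed only for Theorem \ref{thm: 2} (ii) and Corollary \ref{cor: K}.
\end{itemize}

\subsection{Castelnuovo's bound}
An irreducible nondegenerate curve in $\pp^{r+1}$, $r\ge1$, of degree $\delta$ and geometric genus $g$ satisfies $\delta>r$ and
\begin{equation}\label{eq: Castelnuovo}
g\le\sum_{j\ge1}\max\{0,\ \delta-1-jr\};
\end{equation}
see \cite[Chapter III, \S2]{ACGH}. We need only two consequences.

\begin{lem}\label{lem: curve}
Consider an irreducible nondegenerate curve in $\pp^{r+1}$, $r\ge0$, of degree $\delta$ and geometric genus $g$. Then:
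\begin{enumerate}
\item $\delta\ge r+\min\{r,g\}$;
\item if $\delta\le 2g$, then $\delta\ge 2r+\min\{r,(2g-\delta)/3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $r\ge1$. If $\delta\le2r$, then \eqref{eq: Castelnuovo} gives $g\le\delta-r$, and (i) follows. If $\delta\le 2g$, then (i) gives $\delta\ge r+\min\{r,\delta/2\}$, so $\delta\ge2r$. If moreover $\delta\le3r$, then \eqref{eq: Castelnuovo} gives $g\le2\delta-3r$, that is, $\delta\ge 2r+(2g-\delta)/3$.
\end{proof}

\subsection{Leading terms and the volume}\label{ssec: leading}
Let $M$ be a globally generated line bundle on a smooth $n$-dimensional variety $Y=Y_0$. Let $s_1,\dots,s_{n-1}$ be sections of $M$ such that, for each $i$, the zero scheme $Y_i$ of $s_1,\dots,s_i$ is a smooth variety of dimension $n-i$. Put $C=Y_{n-1}$.

Let $s$ be a nonzero section of a line bundle $D$, vanishing to order $v_1$ along $Y_1$. Divide it by $s_1^{v_1}$ and restrict to $Y_1$. The result vanishes to some order $v_2$ along $Y_2$; divide it by $s_2^{v_2}$, restrict to $Y_2$, and so on. We end with a vector $\nu(s)=v\in\N^{n-1}$ and a nonzero section of $(D-|v|M)_{|C}$, the \emph{leading term} of $s$.

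Order $\N^{n-1}$ lexicographically. For fixed $v$, the above divisions and restrictions define a linear map on the vector space $\{\nu\ge v\}\cup\{0\}$, with kernel $\{\nu>v\}\cup\{0\}$. We denote its image by
$$V_v(D)\subseteq H^0(C,(D-|v|M)_{|C}).$$
In particular, $V_0(D)$ is the image of the restriction $H^0(Y,D)\to H^0(C,D_{|C})$. The $V_v(D)$ are the graded pieces of a filtration, and leading terms are multiplicative, so
\begin{equation}\label{eq: graded}
h^0(Y,D)=\sum_v\dim V_v(D),\qquad V_v(D)\cdot V_w(D')\subseteq V_{v+w}(D+D').
\end{equation}

\begin{prop}\label{prop: volume}
For every line bundle $D$ on $Y$,
$$\vol(D+(n-1)M)\ge n!\sum_{V_v(D)\ne0}\deg V_v(D).$$
\end{prop}

\begin{proof}
We consider only the finitely many $v$ for which $\delta_v:=\deg V_v(D)$ is positive. Two general elements $x_v,y_v\in V_v(D)$ give a rational function $f_v=x_v/y_v$ of degree $\delta_v$ on $C$. Choose a basis of $\CC(C)$ over $\CC(f_v)$ for each $v$. Clearing denominators, we find one very ample line bundle $B$ on $Y$ and, for each $v$, elements $b_{v,1},\dots,b_{v,\delta_v}\in V_0(B)$ that are linearly independent over $\CC(f_v)$.

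Put $D'=D+(n-1)M$, and let $s_0$ be a section of $M$ that is not identically zero on $C$. Let $m\ge1$ and $w\in\{0,\dots,m-1\}^{n-1}$. The leading term of
$$s_0^{m(n-1)-|w|}s_1^{w_1}\cdots s_{n-1}^{w_{n-1}}$$
is a nonzero element $u\in V_w(m(n-1)M)$. The $m\delta_v$ products
$$u\,x_v^i\,y_v^{m-i}\,b_{v,j}\qquad(1\le i\le m,\quad 1\le j\le\delta_v)$$
are linearly independent over $\CC$, and by \eqref{eq: graded} they lie in $V_{mv+w}(mD'+B)$. There are $m^{n-1}$ choices of $w$, and distinct pairs $(v,w)$ give distinct indices $mv+w$. Hence
$$h^0(Y,mD'+B)\ge m^n\sum_v\delta_v.$$
Restriction to a smooth member of $|B|$ shows that $h^0(Y,mD'+B)\le h^0(Y,mD')+O(m^{n-1})$. Now let $m\to\infty$.
\end{proof}

\subsection{The covering trick and the eventual map}\label{ssec: covers}
Fix a symmetric very ample line bundle $H$ on $A$, and let $\mu_d\colon A\to A$ be multiplication by $d\ge1$. Let $Z$ be a smooth $n$-dimensional variety with a morphism $b\colon Z\to A$ such that $\dim b(Z)=n$; the main example is $(X,a)$. Base change by $\mu_d$ gives an \'etale cover $Z\ud\to Z$ of degree $d^{2q}$ and a morphism $b_d\colon Z\ud\to A$. We write $D\ud$ for the pull-back to $Z\ud$ of a line bundle $D$, and set
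$$M=b^*H,\qquad M_d=b_d^*H,\qquad e=e(d)=d^{2q-2n}.$$
Since $\mu_d^*H=d^2H$, we have $M\ud=d^2M_d$, and therefore
\begin{equation}\label{eq: numbers}
D\ud M_d^{n-1}=ed^2\,DM^{n-1},\qquad M_d^n=eM^n\ge e.
\end{equation}
The sheaf $\mu_{d*}\OO_A$ is the direct sum of the $d$-torsion elements $\eta\in\Pic^0(A)$, so
\begin{equation}\label{eq: h0}
h^0(X\ud,D\ud)=\sum_{\eta}h^0(X,D\otimes\eta)\ge d^{2q}h^0_a(X,D).
\end{equation}
Taking $D=\OO_X$ shows that $X\ud$ is connected, because $a$ is strongly generating. By Bertini, general divisors $H_1,\dots,H_{n-1}\in|H|$ cut out on $X\ud$ a flag as in \S\ref{ssec: leading}, for the line bundle $M_d$. It ends with the curve
$$C=a_d^{-1}(\Lambda),\qquad \Lambda=H_1\cap\dots\cap H_{n-1}.$$
(If $n=1$, then $\Lambda=A$ and $C=X\ud$.)

Let $D$ be a line bundle with $h^0_a(X,D)>0$. Its \emph{eventual map} \cite{BPS2} is a generically finite dominant rational map from $X$, determined up to birational equivalence by two conditions: $a$ factors through it, and its base change by $\mu_d$ is birationally equivalent to the map given by $|D\ud\otimes\alpha|$, for $d$ large and divisible and $\alpha\in\Pic^0(A)$ general. Its degree is $m_D$. In Theorem \ref{thm: 2} we will check directly that $a$ satisfies these conditions, so we do not need the general existence theorem.

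\subsection{Quotients of the curve $C$}
The next lemma also follows from Kawamata's theorem \cite{Ka}, but a direct proof is short.

\begin{lem}\label{lem: K}
Let $b\colon Z\to A$ be as in \S\ref{ssec: covers} and strongly generating. Then either $K_ZM^{n-1}\ge1$, or $q=n$ and $b$ is birational.
\end{lem}

\begin{proof}
There are $1$-forms $\omega_1,\dots,\omega_n$, pulled back from $A$, with $\omega_1\wedge\dots\wedge\omega_n\ne0$. So $K_Z$ is effective and $K_ZM^{n-1}\ge0$. Suppose that equality holds. Then every effective canonical divisor is supported on the finitely many $b$-exceptional prime divisors, and hence $h^0(Z,K_Z)=1$. By Cramer's rule, any holomorphic $1$-form on $Z$ equals $\sum f_i\omega_i$, where each $f_i$ is a ratio of holomorphic $n$-forms and is therefore constant. Thus $n\le q\le\dim\Pic^0(Z)=n$.

The ramification divisor of $b$ is canonical, so it is exceptional. By purity of the branch locus, the finite part of the Stein factorization of $b$ is \'etale, and so it is an isogeny. The kernel of the dual isogeny has order $\deg b$ and is contained in $\ker b^*=0$.
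\end{proof}

We now show that the quotients of $C$ over $A$ come from quotients of $X$, and so usually have large genus. For related statements about automorphisms see \cite{LZ} and \cite[\S2.5]{BPS2}.

\begin{lem}\label{lem: genus}
Let $d>\deg a$ be a prime and let $H_1,\dots,H_{n-1}$ be general. Suppose that $a_{d|C}$ factors through a morphism $C\to C'$ of degree $k$ onto a smooth curve. Then either $2g(C')\ge ed^2$, or $q=n$ and $\deg a=k$.
\end{lem}

\begin{proof}
Let $U\subseteq a(X)$ be a smooth dense open set over which $a$ is finite and \'etale. Let $\widehat U\to U$ be the Galois closure of $a^{-1}(U)\to U$, with group $G$, and write $a^{-1}(U)=\widehat U/G_X$. For each of the finitely many groups $G'$ with $G_X\subseteq G'\subseteq G$, fix a smooth projective compactification $Z$ of $\widehat U/G'$ on which the map to $A$ extends to a morphism $b$. Then $a$ is the composition of $b$ with a rational map $X\dashrightarrow Z$ of degree $[G':G_X]$. So $b$ is strongly generating and $Z\ud$ is connected. By Bertini, all the curves $b_d^{-1}(\Lambda)$ are smooth and irreducible.

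The cover $\mu_d^{-1}(U)\to U$ is connected, because $X\ud$ is irreducible. Its degree $d^{2q}$ is prime to $|G|$, which divides $(\deg a)!$. Hence $\widehat U\times_U\mu_d^{-1}(U)$ is connected, and by Bertini the preimage $\widehat C$ of $\Lambda$ in it is an irreducible curve. The group $G$ acts freely on $\widehat C$, and the quotients $\widehat C/G_X$ and $\widehat C/G$ are dense open subsets of $C$ and $a_d(C)$. By Galois theory, $C'$ is birational to $\widehat C/G'$ for some $G'$ with $[G':G_X]=k$. Thus $C'\cong b_d^{-1}(\Lambda)$ for the corresponding $b\colon Z\to A$.

If $b$ is birational onto $A$, then $q=n$ and $\deg a=k$. Otherwise adjunction, \eqref{eq: numbers} and Lemma \ref{lem: K} give
\[
2g(C')-2=\bigl(K_Z\ud+(n-1)M_d\bigr)M_d^{n-1}\ge ed^2.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Reduction to series on a curve}\label{ssec: reduction}
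Let $L$ be a line bundle on $X$ with $h:=h^0_a(X,L)>0$, and put
$$c:=(L+M)M^{n-1}.$$
This is a positive integer, since $L$ is effective. Take a general flag on $X\ud$ as in \S\ref{ssec: covers}, and let $S$ be the set of $v\in\N^{n-1}$ with $V_v(L\ud)\ne0$. For $v\in S$, \eqref{eq: numbers} gives
$$0\le\dim V_v(L\ud)-1\le(L\ud-|v|M_d)C=e\,(d^2LM^{n-1}-|v|M^n).$$
Hence
\begin{equation}\label{eq: size}
|v|<cd^2,\qquad \dim V_v(L\ud)\le ced^2.
\end{equation}
In particular, $S$ has at most $(cd^2)^{n-1}=o(d^{2q})$ elements.

Now let $d>\deg a$ be a prime. For $v\in S$ put
$$W_v:=V_v(L\ud+M_d),\qquad r_v:=\dim W_v-2,\qquad\delta_v:=\deg W_v.$$
Then
\begin{equation}\label{eq: degree}
r_v\le\delta_v\le\bigl(L\ud+(1-|v|)M_d\bigr)C\le ced^2.
\end{equation}
Since $W_v\supseteq V_v(L\ud)\cdot V_0(M_d)$, we have $\dim W_v\ge\dim V_v(L\ud)$. So \eqref{eq: graded} and \eqref{eq: h0} give, as $d\to\infty$,
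\begin{equation}\label{eq: sum r}
\sum_{v\in S}r_v\ge d^{2q}\bigl(h+o(1)\bigr).
\end{equation}
On the other hand, $\vol(L\ud+nM_d)=d^{2q}\vol(L+\frac n{d^2}M)$. Proposition \ref{prop: volume}, applied to $L\ud+M_d$, and the continuity of the volume give
\begin{equation}\label{eq: sum delta}
\sum_{v\in S}\delta_v\le d^{2q}\Bigl(\frac{\vol(L)}{n!}+o(1)\Bigr).
\end{equation}

It remains to compare $\delta_v$ with $r_v$. Because $W_v\supseteq V_v(L\ud)\cdot V_0(M_d)$ and $H$ is very ample, the field generated by the ratios of elements of $W_v$ contains the function field of $a_d(C)$. So $W_v$ maps $C$, with some degree $k_v$, onto a nondegenerate curve of degree $\delta_v/k_v$ in $\pp^{r_v+1}$, and $a_{d|C}$ factors through the normalization of this curve. Let $g_v$ be its geometric genus. By Lemma \ref{lem: genus} and \eqref{eq: degree}, we have $g_v\ge r_v/(2c)$ unless $q=n$ and $\deg a=k_v$. Lemma \ref{lem: curve} (i) now yields
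\begin{align}
\delta_v&\ge k_vr_v &&\text{always},\label{eq: weak}\\
\delta_v&\ge k_v\Bigl(1+\frac1{2c}\Bigr)r_v &&\text{unless $q=n$ and $\deg a=k_v$}.\label{eq: strong}
\end{align}

\subsection{The first Clifford-Severi line}

\begin{proof}[Proof of Theorem \ref{thm: 1}]
Suppose that $a$ is not birational onto $A$. Then $\delta_v\ge(1+\frac1{2c})r_v$ for all $v\in S$: use \eqref{eq: weak} if $k_v\ge2$, and \eqref{eq: strong} if $k_v=1$. Sum over $v$ and let $d\to\infty$. By \eqref{eq: sum r} and \eqref{eq: sum delta} we obtain $\lambda(L)\ge(1+\frac1{2c})\,n!>n!$.
\end{proof}

\subsection{The second Clifford-Severi line}

\begin{proof}[Proof of Theorem \ref{thm: 2}]
(i) Suppose that the conclusion fails. We claim that for all $v\in S$
\begin{equation}\label{eq: gain}
\delta_v\ge(2+t_v)\,r_v,\qquad\text{where}\quad t_v:=\frac{|v|}{3c^2d^2}.
\end{equation}
By \eqref{eq: size} we have $t_v<1/c\le1$. So the claim follows from \eqref{eq: weak} if $k_v\ge3$, and from \eqref{eq: strong} if $k_v=2$. If $k_v=1$, then $g_v=g(C)$, and adjunction gives $2g_v-2=(K_X\ud+(n-1)M_d)C$. Since $K_X-L$ is pseudoeffective, $M$ is nef and $n\ge2$, we get from \eqref{eq: numbers} and \eqref{eq: degree}
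$$2g_v-\delta_v\ge(K_X-L)\ud C+(n-2+|v|)\,M_dC\ge|v|\,e\ge\frac{|v|\,r_v}{cd^2}\ge3t_vr_v.$$
In this case the claim follows from Lemma \ref{lem: curve} (ii).

By \eqref{eq: degree}, and again because $n\ge2$, the indices with $|v|<d^2/(2c)$ contribute to $\sum r_v$ at most
$$\Bigl(\frac{d^2}{2c}+1\Bigr)^{n-1}ced^2\le d^{2q}\Bigl(\frac12+o(1)\Bigr).$$
By \eqref{eq: sum r}, the other indices contribute at least $d^{2q}(h-\frac12+o(1))$, and they all have $t_v\ge1/(6c^3)$. Sum \eqref{eq: gain} over $v\in S$ and let $d\to\infty$. By \eqref{eq: sum r} and \eqref{eq: sum delta},
$$\frac{\vol(L)}{n!}\ge2h+\frac{h-\frac12}{6c^3}>2h.$$
This contradicts $\lambda(L)=2\,n!$.

\smallskip
(ii) and (iii). By (i), the finite part $\bar a\colon\overline X\to A$ of the Stein factorization of $a$ is a normal double cover of a smooth variety. So there is a line bundle $N$ on $A$ with $\bar a_*\OO_{\overline X}=\OO_A\oplus N^{-1}$ and $\omega_{\overline X}=\bar a^*N$. The morphism $X\to\overline X$ is an isomorphism over the complement of a subset of codimension at least $2$. It follows that $K_X=a^*N+E$ with $E$ exceptional, that $H^0(X,mK_X)\subseteq H^0(\overline X,m\,\bar a^*N)$ for all $m$, and that
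\begin{equation}\label{eq: push}
a_*\omega_X\subseteq\bar a_*\omega_{\overline X}=N\oplus\OO_A.
\end{equation}
Since $\vol(L)>0$, the divisor $K_X=L+(K_X-L)$ is big. Hence $N$ is big, and a big line bundle on an abelian variety is ample.

We treat the two statements on eventual maps together. Put $D=K_X$ and $\beta=\OO_A$ in case (ii), and $D=L$ in case (iii). In both cases $K_X-D+\beta$ is effective and $h^0_a(X,D)>0$; in case (ii) the latter holds by generic vanishing. We must show that, for $d$ large and $\alpha\in\Pic^0(A)$ general, the field $F$ generated by the ratios of sections of $D\ud\otimes\alpha$ equals $a_d^*\CC(A)$.

Let $\gamma=\alpha\otimes\mu_d^*\beta$, which is nontrivial for general $\alpha$. Multiplication by a nonzero section of $(K_X-D+\beta)\ud$, followed by the base change of \eqref{eq: push}, gives
$$H^0(X\ud,D\ud\otimes\alpha)\subseteq H^0(X\ud,K_X\ud\otimes\gamma)\subseteq H^0(A,\mu_d^*N\otimes\gamma)\oplus H^0(A,\gamma).$$
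The last summand is zero. So all these sections come from a single line bundle on $A$, and $F\subseteq a_d^*\CC(A)$.

Since $H$ is very ample, the opposite inclusion holds as soon as $D\ud\otimes\alpha\otimes M_d^{-1}$ has a nonzero section (an observation also used in \cite[\S2.2]{Ji}). Suppose it has none. Then no nonzero section of $D\ud\otimes\alpha$ vanishes on the divisor $Y_1$ of the flag, so $V_v(D\ud\otimes\alpha)=0$ whenever $v_1>0$. Write $D\ud\otimes\alpha=(D\otimes\alpha')\ud$ with $\alpha'\in\Pic^0(A)$. The bounds \eqref{eq: h0} and \eqref{eq: size} hold for every $d$, prime or not. Applying them to $D\otimes\alpha'$, with $c=(D+M)M^{n-1}$, we find
$$d^{2q}\le h^0(X\ud,D\ud\otimes\alpha)\le(cd^2)^{n-2}\cdot ced^2=c^{n-1}d^{2q-2}.$$
This is false when $d^2>c^{n-1}$. Thus $a$ is the eventual map of $D$, and $m_D=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: K}]
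The Albanese map $a$ of $X$ is strongly generating. Terminal singularities are canonical and rational, so $\vol(K_X)=K_{X_0}^n$ and $h^0_a(X,K_X)=\chi(K_X)=\chi(\omega_{X_0})$. Apply Theorem \ref{thm: 2} to $L=K_X$.
\end{proof}

\begin{rem}
The argument also proves the first inequality in \eqref{eq: CS}, and the second one for $n\ge2$. Indeed $\delta_v\ge r_v$ always, and if $K_X-L$ is pseudoeffective then \eqref{eq: weak} and the case $k_v=1$ of \eqref{eq: gain} give $\delta_v\ge2r_v$. The gaps that we obtain above $n!$ and $2\,n!$ depend on $c$, so they do not recover the uniform bounds $\frac94n!$ and $\frac52n!$ that \cite{BPS2} proves under further hypotheses on $a$. For the equality cases any positive gap suffices.
\end{rem}

\end{document}
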